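# From Lotteries to Wages: Firms Do Not Randomize in Finite Directed Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the finite directed search game, in which heterogeneous firms post wages and each worker applies to one firm. Galenianos and Kircher (2012) left open whether this game has nondegenerate mixed equilibria. Our main result is that it has none: in every Nash equilibrium, each firm that is ever visited posts a single wage. This holds for every market size and for their general production and matching technologies. Under their participation condition the game therefore has exactly one Nash equilibrium. Without that condition, and for a class of technologies that includes urn-ball matching, the workers' utility is still unique, and an explicit test decides whether there is one equilibrium outcome or a continuum. In the standard model with $n$ workers, every equilibrium attains a $1-1/n^2$ fraction of the optimal output.

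## 1 Introduction

In many markets one side posts offers and the other side decides whom to approach. A worker who applies for a well-paid job expects many rivals, so she trades the wage against the chance of being hired. Buyers who choose among sellers with limited stock face the same trade-off. The standard strategic model of such markets is the finite directed search game of Peters (1984) and Burdett, Shi and Wright (2001). It provides the game-theoretic foundation for competitive search theory (see Wright et al., 2021).

The predictions of this model are usually derived by assuming that each firm posts one wage. The assumption needs justification, since randomized prices are common in other models with capacity constraints or search frictions. There is also a concrete reason to suspect them here. A firm whose rivals randomize can post a low wage and hire only when their offers turn out low, or it can post a high wage and always compete. Its expected profit can have two peaks.

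Galenianos and Kircher (2012) developed a framework that covers most versions of the model, and proved that a pure equilibrium exists. They left two questions about the equilibrium set: how many pure equilibria there are, and whether there are nondegenerate mixed ones. Kim and Camera (2014) addressed the first by proving uniqueness in that framework. To our knowledge the second has remained open. The framework also includes a participation condition, which excludes firms that are too weak to attract applicants.

This paper answers the second question, with or without the participation condition. A firm can randomize in equilibrium only if nobody ever applies to it (Theorem 3.1). Hence all dispersion in accepted wages comes from deterministic offers, and results about pure equilibrium outcomes apply to all equilibria. We also count the equilibria when the participation condition fails (Theorem 3.4). Uniqueness can then fail, but only if strong firms hold the workers' utility exactly at the level that keeps a weak firm out.

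Our approach comes from the analysis of competing contests by Deng, Gafni, Lavi, Lin and Ling (2021). They write a designer's payoff as the surplus she creates minus the common utility owed to her participants, and compare that utility with a participant's marginal contribution. To compare two strategy profiles, they chain the participants' indifference conditions at a contest that gains participants and one that loses them. In their model a lone participant receives the whole reward. The common utility then exceeds the marginal contribution, and the most demanding contest is a best response. A firm keeps part of its output, so here the inequality is reversed and best responses are interior.

Technically, we apply their chain to the bottom and the top of the supports of a mixed equilibrium. It shows that the firm with the widest support always draws at least as many applicants at its highest wage as it ever draws at its lowest. We then bound the gap between marginal contribution and common utility at both ends of the support. The bounds put the firm's profit at its lowest wage strictly below the tangent at its highest wage, for *every* realization of the rivals' offers. So the two wages cannot both be optimal.

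### 1.1 Additional related literature

#### 1.1.1 Finite directed search

Peters (1984) studies existence allowing mixed strategies, and Peters (2000) studies limits of equilibria as the market grows. Burdett, Shi and Wright (2001) solve for the symmetric equilibrium with identical sellers. Galenianos, Kircher and Virág (2011) show that equilibria with heterogeneous firms are inefficient. Norman (2016) obtains strategic complementarity and uniqueness in a variant with population uncertainty. Writing profits in terms of the workers' common utility is standard in this literature (Montgomery, 1991; McAfee, 1993).

Three ingredients below are not new, and we prove them only to cover weak firms and to be self-contained. Concavity of profit on the range where a firm is visited, and existence of a pure equilibrium, go back to Galenianos and Kircher (2012). Uniqueness among pure equilibria under the participation condition is due to Kim and Camera (2014).

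#### 1.1.2 Uniqueness in price competition

Milgrom and Roberts (1990) exclude mixed equilibria in supermodular pricing games by comparing extreme strategies, and our choice of the firm with the widest support is in that spirit. Their theorem does not apply here, since best responses can be decreasing (Example 3.6). Cumbul and Virág (2018) find a continuum of pure limit-pricing equilibria in Bertrand games with linear demand. The multiplicity in Theorem 3.4 is the same phenomenon for the nonlinear demand of directed search.

## 2 Directed Search: Model and Preliminaries

### 2.1 A single vacancy

There are $n\ge2$ identical workers. Suppose each applies to a given vacancy independently with probability $p$. An applicant is then hired with probability $G(p)>0$, and the vacancy is filled with probability $H(p)=npG(p)$.

**Assumption 1.** On $[0,1]$, $G$ is twice continuously differentiable, strictly decreasing and convex, $1/G$ is convex, and $H$ is strictly increasing and concave.

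This is the matching assumption of Galenianos and Kircher (2012). Their leading example is *urn-ball* matching, $H(p)=1-(1-p)^n$. Multiplying $G$ by a constant only rescales payoffs, so we normalize $G(0)=1$. Define

$$e(p)=-\frac{G(p)}{G'(p)},\qquad d(p)=e(p)-p,\qquad \mu(p)=\frac{H'(p)}{n}=\frac{G(p)d(p)}{e(p)}=|G'(p)|\,d(p).$$

Here $\mu$ is an applicant's marginal contribution to filling the vacancy.

**Claim 2.1.** We have $G'<0$ on $[0,1]$, and:

(a) $e$ is 1-Lipschitz. The function $d$ is nonincreasing, 2-Lipschitz, and positive on $[0,1)$.

(b) $2e(p)\ge e(0)+d(p)$. In particular, $e(p)\ge e(0)/2\ge d(q)/2$ for all $p,q$.

(c) If $p<q$, then $G(p)/G(q)$ is at least $1+(q-p)/e(p)$ and at least $1+(q-p)/e(q)$.

(d) $\mu/G^2$ is nonincreasing.

The proofs for this section are in Appendix A.

### 2.2 A wage competition game

There are $m\ge2$ firms, each with one vacancy. Firm $i$ posts a wage $w_i\in[\ell_i,x_i]$, measured in worker utility, where $0\le\ell_i<x_i$. It earns $\pi_i(w_i)$ if it hires and zero otherwise.

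**Assumption 2.** Each $\pi_i$ is continuously differentiable, concave and strictly decreasing, with $\pi_i(x_i)=0$. Either $\ell_i=0$ or $\pi_i'(\ell_i)=0$.

The *linear* case is $\pi_i(w)=x_i-w$ with $\ell_i=0$. Concavity accommodates risk aversion and moral hazard, and $\ell_i>0$ is an efficiency wage. We assume throughout that $\ell_iG(1)<\max_{j\ne i}x_j$ for all $i$. Otherwise firm $i$ attracts everyone at its favorite wage whatever the others do, and the game is trivial.

Firms post wages simultaneously. Workers observe $\mathbf w$, and each applies to one firm. As usual, workers play a symmetric equilibrium. For $\mathbf w\neq\mathbf 0$ this is a probability vector $\mathbf p$ and a *market utility* $U$ with

$$w_iG(p_i)\le U\quad\text{for all }i,\qquad\text{with equality if }p_i>0.\tag{1}$$

Firm $i$ is *active* if $p_i>0$, which is equivalent to $w_i>U$. At $\mathbf w=\mathbf 0$ we fix any $\mathbf p(\mathbf 0)$ and put $U(\mathbf 0)=0$.

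**Claim 2.2.** For $\mathbf w\ne\mathbf 0$, condition (1) has a unique solution $(U(\mathbf w),\mathbf p(\mathbf w))$, and it is continuous in $\mathbf w$. The utility $U$ is nondecreasing in every wage, and $p_i$ is nonincreasing in $w_j$ for $j\ne i$.

### 2.3 Equilibrium among firms

Firm $i$'s payoff is $\pi_i(w_i)H(p_i(\mathbf w))$. In the linear case it equals

$$x_iH(p_i)-np_iU,\tag{2}$$

which is output minus the utility owed to applicants.

An *equilibrium* is a Nash equilibrium of this game among firms, in independent mixed strategies (Borel probability measures). Its *outcome* is the pair $(U,\mathbf p)$, which a priori is random. The outcome determines all payoffs and the wages $U/G(p_i)$ of the active firms.

The *participation condition* of Galenianos and Kircher is that $p_i(x_1,\dots,x_m)>0$ for all $i$. It holds, for example, when firms are identical. We impose it only in Corollary 3.5.

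### 2.4 Additional properties of profits

Fix $\mathbf w_{-i}$. For a positive wage $w$, write $p=p_i(w,\mathbf w_{-i})$, $D(w)=H(p)$ and $\varphi(w)=\pi_i(w)D(w)$. Let $\partial_\pm$ denote one-sided derivatives in $w$, and put

$$R^+=\sum_{j\ne i:\,w_j>U}e(p_j),\qquad R^-=\sum_{j\ne i:\,w_j\ge U}e(p_j).$$

**Claim 2.3.** Let $\tau=U(0,\mathbf w_{-i})$. For $w\le\tau$ we have $p=0$. For $w\ge\tau$, $p$ is concave in $w$ and strictly increasing until it reaches 1. For $w>\tau$,

$$w\,\partial_\pm p=\frac{e(p)R^\pm}{e(p)+R^\pm},\qquad \varepsilon^\pm:=\frac{w\,\partial_\pm D}{D}=\frac{d(p)}{p}\cdot\frac{R^\pm}{e(p)+R^\pm}.\tag{3}$$

For $\ell_i<w<x_i$ define $X_i(w)=w+\pi_i(w)/|\pi_i'(w)|$. In the linear case $X_i\equiv x_i$.

**Claim 2.4.**

(a) $X_i$ is continuous, nonincreasing, and at least $x_i$.

(b) $\varphi$ is concave for $w\ge\tau$. If $\tau<w<\hat w$ and $p<1$ at $w$, then $\varphi$ is not affine on $[w,\hat w]$.

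(c) If $p>0$ and $\ell_i<w<x_i$, then $\partial_\pm\varphi(w)$ has the sign of

$$X_i(w)\,\mu(p)\,\frac{R^\pm}{R^\pm+p}-U.$$

If $w=\ell_i>0$ and $0<p<1$, then $\partial_+\varphi(w)>0$.

## 3 Main Results: Equilibria in Wage Competition Games

Our first result rules out nondegenerate randomization.

**Theorem 3.1.** *In every equilibrium, each firm either posts one wage with probability one or is inactive with probability one. The outcome is deterministic, and it is also the outcome of a pure equilibrium.*

The exception for inactive firms is unavoidable, since a firm with $x_j<U$ may randomize in any way without affecting anybody.

The proofs for this section are in Appendix B. The difficulty is that $\varphi$ is zero up to the threshold $\tau$ and concave only afterwards. When rivals randomize, $\tau$ is random, and averaging destroys even quasi-concavity.

**Example 3.2.** Take urn-ball matching, linear profits, $m=n=2$ and $x_1=x_2=1$. Let firm 2 post 0 with probability $1/5$ and 1 otherwise. Against $w_2=1$ we have $p_1=\max\{0,(2w_1-1)/(w_1+1)\}$. Firm 1's expected profits at the wages $1/10$, $1/2$ and $2/3$ are $0.18$, $0.1$ and about $0.163$.

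At a high level, the proof goes as follows. Let $[a,b]$ be the range of wages used by the firm with the largest ratio $b/a$, among firms with positive profit. We show that for every realization of the rivals' wages,

$$\varphi(b)-\varphi(a)>(b-a)\,\partial_-\varphi(b).$$

If the firm is active at $a$, this follows from concavity. If it is inactive at $a$, we need profit not to rise too steeply at $b$. Two facts ensure this. The firm is already large at $b$, so its hiring probability is not very elastic there. Its margin is also small, since otherwise it would never post $a$. Taking expectations gives a contradiction: the left side has mean zero, and the right side has nonnegative mean.

We next describe all equilibrium outcomes. Given $U>0$, let

$$A=\{i:x_i>U\},\qquad \kappa=e(0)\cdot|\{j:x_j=U\}|.$$

**Lemma 3.3.** *A pair $(U,\mathbf p)$ is an equilibrium outcome if and only if $\mathbf p$ has support $A$, and for each $i\in A$ the wage $w_i=U/G(p_i)$ lies in $(\ell_i,x_i)$ and there is $\theta_i\in[0,\kappa]$ with*

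$$U=X_i(w_i)\,\mu(p_i)\Big(1-\frac{p_i}{N_i}\Big),\qquad N_i=1+\theta_i+\sum_{j\in A\setminus\{i\}}d(p_j).\tag{4}$$

Thus applicants receive their marginal contribution less a markdown $p_i/N_i$. The multiplier $\theta_i$ is uniquely determined by the outcome. It measures the pressure from firms that are just about to become active. Call an outcome *regular* if there are no such firms, that is, if $U\notin\{x_1,\dots,x_m\}$.

**Theorem 3.4.**

1. *A pure equilibrium exists, and at most one equilibrium outcome is regular.*
2. *Suppose $H'$ is log-concave, as it is for urn-ball matching. Then all equilibria have the same market utility and the same active firms. An equilibrium outcome is the only one if $|A|=1$, or if all its multipliers equal $0$, or if all equal $\kappa$. In every other case there is a continuum of equilibrium outcomes.*

Log-concavity cannot be dropped from part 2 (Appendix D).

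**Corollary 3.5.** *Under the participation condition, the game has exactly one Nash equilibrium, and it is pure.*

*Proof.* In any equilibrium, $U\le U(x_1,\dots,x_m)<x_i$ for all $i$. So the outcome is regular, and all firms are active by Lemma 3.3. Theorem 3.1 makes the equilibrium pure, and Theorem 3.4 makes it unique. ∎

The continuum already appears in the smallest market with a weak firm.

**Example 3.6.** Take urn-ball matching, linear profits, $n=2$ and $\mathbf x=(1,1,2/5)$. Then $e(p)=2-p$ and $\mu(p)=1-p$. For $U=2/5$ and $\mathbf p=(p,1-p,0)$, condition (4) for firm 1 reads

$$\frac{(1-p)(1+p)}{1+2p}\le\frac25\le\frac{(1-p)(3+p)}{3+2p}.$$

The condition for firm 2 is the same with $1-p$ in place of $p$. So the equilibrium outcomes are exactly those with

$$\frac{\sqrt{19}-2}{5}\le p\le\frac{7-\sqrt{19}}5 .$$

Along this interval one firm's wage rises while the other's falls. In particular, identical firms may post different wages.

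## 4 Welfare Near-Optimality

In this section matching is urn-ball and profits are linear. Expected output, which equals the sum of all payoffs, is $W(\mathbf p)=\sum_ix_iH(p_i)$. Let $W^*$ be its maximum over probability vectors. This is the best that a planner can achieve without coordinating the workers.

Large firms apply larger markdowns, so equilibria are generally inefficient (Galenianos, Kircher and Virág, 2011). Since (4) holds in all equilibria, we can bound the loss uniformly.

**Theorem 4.1.** *For any number of firms and any productivities, every equilibrium satisfies $W(\mathbf p)\ge(1-1/n^2)\,W^*$.*

The bound needs only the number of workers to be large, so it also applies to a duopoly. The proof is in Appendix C.

## 5 Summary and Discussion

Firms that hire do not randomize in the finite directed search game. The equilibrium is unique under the usual participation condition. Without that condition, multiplicity requires that some equilibrium holds the market utility exactly at a weak firm's break-even wage. Several directions remain open.

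**Correlated play.** We use that a firm has the same belief about its rivals at its lowest and at its highest wage. This fails in a correlated equilibrium, and we do not know when the correlated equilibrium is unique.

**Firm-specific technologies.** The proof compares one firm's $d$ with another firm's $e$ through Claim 2.1(b). This comparison can fail if firms have very different matching technologies.

**Heterogeneous workers.** With several worker types, a single market utility no longer summarizes the competition that a firm faces.

**The welfare constant.** We have not tried to find the exact worst-case loss in Theorem 4.1.

## Appendix A: Missing Proofs from Section 2

### A.1 Proof of Claim 2.1

Let $h=1/G$. Since $h$ is convex and strictly increasing, $h'>0$ on $(0,1]$. Since $G$ is convex and strictly decreasing, $G'(0)<0$. Hence $G'<0$ on $[0,1]$. From $e=-G/G'=h/h'$,

$$e'=-1+\frac{GG''}{(G')^2}=1-\frac{hh''}{(h')^2}\in[-1,1].$$

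As $H$ is concave and strictly increasing, $\mu>0$ on $[0,1)$, so $d>0$ there. This proves (a).

For (b), add $e(p)\ge e(0)-p$ and $e(p)=p+d(p)$, and note that $d(q)\le d(0)=e(0)$. Part (c) consists of the tangent inequalities for $h$ at $p$ and for $G$ at $q$. For (d), $\mu/G^2=h-ph'$ has derivative $-ph''\le0$. ∎

### A.2 Proof of Claim 2.2

Let $P$ be the inverse of $G$ on $[G(1),1]$, extended by zero on $[1,\infty]$. It is continuous, convex and nonincreasing. With $u/0=\infty$, condition (1) says that

$$U\ge G(1)\max_jw_j,\qquad p_j=P(U/w_j),\qquad\sum_jP(U/w_j)=1.$$

The last sum decreases strictly from at least 1 to 0 as $U$ runs from $G(1)\max_jw_j$ to $\max_jw_j$. This gives existence and uniqueness. The solution is bounded and has a closed graph, so it is continuous.

If wages rose and $U$ fell, then every active firm's $p_j$ would rise strictly by (1), which is impossible. So $U$ is nondecreasing, and $p_i=P(U/w_i)$ is nonincreasing in the other wages. ∎

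### A.3 Proof of Claim 2.3

If $\mathbf w_{-i}=\mathbf 0$, then $\tau=0$, $p=1$ and $R^\pm=0$, and the claim holds. Otherwise let $\bar w=\max_{j\ne i}w_j$ and $Q(u)=\sum_{j\ne i}P(u/w_j)$. On $[G(1)\bar w,\bar w]$, the function $Q$ is convex and decreases strictly from at least 1 to 0. So $V(p)=Q^{-1}(1-p)$ is convex and strictly increasing on $[0,1]$, with $V(0)=\tau$ and $V(1)=\bar w$.

The function $\omega(p)=V(p)/G(p)$ is a product of positive, increasing, convex functions. It is therefore convex and strictly increasing. By (1), firm $i$ gets $p=0$ for $w\le\omega(0)=\tau$. It gets $p=\omega^{-1}(w)$, with $U=V(p)$, for $\omega(0)\le w\le\omega(1)$. It gets $p=1$ for larger $w$. This proves the statements about shape.

Next, $-u\frac{d}{du}P(u/w_j)$ equals $e(p_j)$ if $w_j>u$ and 0 if $w_j<u$. At $u=w_j$ it equals 0 from the right and $e(0)$ from the left. Hence $V'_\pm=U/R^\pm$ and

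$$\frac{\omega'_\pm}{\omega}=\frac1{R^\pm}+\frac1{e(p)}.$$

This gives the first formula in (3). Where $p$ is constantly 1 on the relevant side, the corresponding $R^\pm$ is zero and the formula still holds. The second formula follows from $H'/H=d/(pe)$. ∎

### A.4 Proof of Claim 2.4

(a) The value $X_i(w)$ is the zero of the tangent to $\pi_i$ at $w$, so $X_i(w)\ge x_i$. For $w<\hat w$, concavity gives

$$X_i(\hat w)\le\hat w+\frac{\pi_i(\hat w)}{|\pi_i'(w)|}\le X_i(w).$$

(b) Above $\tau$, both $\pi_i$ and $D$ are nonnegative and concave. Therefore

$$\varphi\Big(\frac{w+\hat w}2\Big)\ge\frac{\varphi(w)+\varphi(\hat w)}2+\frac{(\pi_i(w)-\pi_i(\hat w))(D(\hat w)-D(w))}4 .$$

The last term is nonnegative, and it is positive if $p<1$ at $w$.

(c) We have

$$\partial_\pm\varphi=D\Big(\pi_i'+\frac{\pi_i\,\varepsilon^\pm}{w}\Big).\tag{5}$$

This has the sign of $X_i\varepsilon^\pm/(1+\varepsilon^\pm)-w$. By (3), $\varepsilon^\pm/(1+\varepsilon^\pm)=dR^\pm/(e(R^\pm+p))$. Multiplying by $G(p)$ gives the stated expression. The last assertion follows from (5), because $\pi_i'(\ell_i)=0$ and $\varepsilon^+>0$. ∎

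## Appendix B: Missing Proofs from Section 3

### B.1 No randomization: proof of Theorem 3.1

Fix an equilibrium. Let $a_i$ and $b_i$ be the smallest and largest points in the support of firm $i$'s strategy. Call a firm *live* if its equilibrium profit is positive. Expected profit is continuous at positive wages, so every positive point of a support is a best response. So is every atom.

**Claim B.1.** *Firm $i$ is live if and only if $x_i>U(\mathbf a)$. A live firm has $a_i>0$ and $p_i(\mathbf a)>0$. Every other firm is inactive at all profiles $\mathbf w\ge\mathbf a$.*

*Proof.* First, the profile $\mathbf 0$ has probability zero. Otherwise every firm has an atom at 0, and a firm with $p_i(\mathbf 0)\le1/2$ gains by moving that atom to a small positive wage.

Suppose that a live firm $i$ has $a_i=0$. Then it has best responses equal or arbitrarily close to 0. Its profit at $w$ is at most

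$$\pi_i(0)H(1)\Pr\big[\max_{j\ne i}w_j\le w/G(1)\big].$$

So all its rivals have atoms at 0, and hence $i$ does not. A rival $j$ therefore earns zero at its atom. But by posting $x_j/2$ it is the highest bidder with positive probability, and earns a positive profit. This contradiction shows that $a_i>0$.

Thus $a_i$ is a best response of a live firm, and the firm is active at $a_i$ with positive probability. By Claim 2.2, $p_i(\mathbf a)>0$, so $x_i\ge a_i>U(\mathbf a)$.

Conversely, suppose $x_i>U(\mathbf a)$, and take a feasible $w\in(U(\mathbf a),x_i)$. By Claim 2.3, $p_i(w,\mathbf a_{-i})>0$. This remains true near $\mathbf a_{-i}$, and every neighborhood of $\mathbf a_{-i}$ has positive probability. So $i$ is live. In particular $\mathbf a\ne\mathbf 0$.

Finally, a firm that is not live has $w_j\le x_j\le U(\mathbf a)\le U(\mathbf w)$ for all $\mathbf w\ge\mathbf a$. ∎

If only one firm is live, it attracts everyone at all profiles $\mathbf w\geq\mathbf a$. Its profit is strictly decreasing there, so it does not randomize.

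Suppose now that at least two firms are live. Choose a live firm $i$ that maximizes $\rho=b_i/a_i$, and assume toward a contradiction that $\rho>1$. Write

$$a=a_i,\qquad b=b_i,\qquad q=p_i(\mathbf a)\in(0,1),\qquad t=\frac q{d(q)},\qquad z=(1+t)(1+2t).$$

Note that $b<x_i$, since $b$ earns a positive profit. A *state* is a vector $\mathbf w_{-i}$ with $\mathbf a_{-i}\le\mathbf w_{-i}\le\mathbf b_{-i}$.

**Step 1: in every state, $p_i(a,\mathbf w_{-i})\le q\le p_i(b,\mathbf w_{-i})$.** By Claim 2.2 it suffices to show $p_i(\mathbf b)\ge q$. If this fails, some firm $j$ has $p_j(\mathbf b)>p_j(\mathbf a)$. This firm is active at $\mathbf b$, so it is live and $p_j(\mathbf a)>0$. Then (1) gives the contradiction

$$U(\mathbf b)=b_jG(p_j(\mathbf b))<\rho\,a_jG(p_j(\mathbf a))=\rho\,U(\mathbf a)=b\,G(q)<b\,G(p_i(\mathbf b))\le U(\mathbf b).$$

**Step 2: $X_i(b)\le za$.** Consider a state in which $p=p_i(a,\mathbf w_{-i})>0$. Since $p\le q<1$, some rival is active. So $R^+\ge d(p)/2$ by Claim 2.1(b). Also $p/d(p)\le t$. By (3),

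$$\frac1{\varepsilon^+}=\frac p{d(p)}\Big(1+\frac{e(p)}{R^+}\Big)\le\frac p{d(p)}\Big(3+\frac{2p}{d(p)}\Big)\le3t+2t^2=z-1.$$

Hence $a\,\partial_+D(a)\ge D(a)/(z-1)$. This also holds in states with $D(a)=0$.

By (3), $D$ is Lipschitz on $[a,b]$ uniformly over states, so one-sided derivatives commute with expectations. Since $a$ is a best response,

$$0\ge\mathbb E\,\partial_+\varphi(a)\ge\Big(\pi_i'(a)+\frac{\pi_i(a)}{(z-1)a}\Big)\mathbb E\,D(a),$$

and $\mathbb E\,D(a)>0$. It follows that $\pi_i'(a)<0$, so $a>\ell_i$, and that $X_i(a)\le za$. Claim 2.4(a) gives $X_i(b)\le za$. Since $X_i(b)>b$, we also get $\rho<z$.

**Step 3: in every state, $(b-a)\,\partial_-\varphi(b)<\varphi(b)$.** By Step 1 and (3), the elasticity at $b$ satisfies $\varepsilon^-\le d(q)/q=1/t$. By (5) and Step 2,

$$(b-a)\frac{\partial_-\varphi(b)}{\varphi(b)}=(b-a)\Big(\frac{\varepsilon^-}b-\frac1{X_i(b)-b}\Big)\le\frac{\rho-1}{t\rho}-\frac{\rho-1}{z-\rho}.$$

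The right side is less than 1 if and only if $(\rho-1)(z-\rho)/\rho<t(z-1)$. The AM–GM inequality gives $\rho+z/\rho\ge2\sqrt z$ and $\sqrt z\le1+3t/2$. Therefore

$$\frac{(\rho-1)(z-\rho)}\rho=z+1-\rho-\frac z\rho\le(\sqrt z-1)^2\le\frac94t^2<3t^2+2t^3=t(z-1).$$

**Step 4: the contradiction.** We claim that in every state

$$\varphi(b)-\varphi(a)>(b-a)\,\partial_-\varphi(b).\tag{6}$$

If $i$ is inactive at $a$, this is Step 3. Otherwise $0<p_i(a,\mathbf w_{-i})\le q<1$. By Claim 2.4(b), $\varphi$ is then concave and not affine on $[a,b]$, which gives (6).

Both $a$ and $b$ are best responses. So the left side of (6) has expectation zero, while $\mathbb E\,\partial_-\varphi(b)\ge0$. This contradicts (6). Hence $\rho=1$, and no live firm randomizes.

**Conclusion.** The firms that are not live have $x_j\le U(\mathbf a)$. So $(U(\mathbf a),\mathbf p(\mathbf a))$ solves (1) whatever they post, and the outcome is deterministic.

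Now let each of these firms post $x_j$. The outcome is unchanged, and none of them can become active. By Claim 2.2, the deviations of live firms become no more profitable. We obtain a pure equilibrium with the same outcome. ∎

### B.2 Equilibrium outcomes: proof of Lemma 3.3

Take an equilibrium outcome. By Section B.1, the active firms are exactly those in $A$, they post wages below $x_i$, and we may assume that every other firm posts $x_j$.

An active firm has $w_i>\ell_i$. This is clear if $\ell_i=0$. If $w_i=\ell_i>0$, Claim 2.4(c) forces $p_i=1$. Then $\ell_iG(1)=U\ge x_j$ for all $j\ne i$, which we excluded.

At this profile, for $i\in A$,

$$R^++p_i=1+\sum_{j\in A\setminus\{i\}}d(p_j),\qquad R^-=R^++\kappa.$$

By Claim 2.4(c) and the intermediate value theorem, the condition $\partial_+\varphi(w_i)\le0\le\partial_-\varphi(w_i)$ is equivalent to (4) for some $\theta_i\in[0,\kappa]$. This proves necessity.

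For sufficiency, let each $i\in A$ post $U/G(p_i)$ and each other firm post $x_j$. Then $(U,\mathbf p)$ solves (1), and no inactive firm can become active. Each active firm satisfies the first-order condition above. This makes its wage optimal, since its profit is zero below $\tau$ and concave above. ∎

### B.3 Counting equilibria: proof of Theorem 3.4

**Existence.** Let $\eta=\frac12\mu(\frac12)\min_jx_j$, and restrict firm $i$ to $[\max\{\ell_i,\eta\},x_i]$. If $\tau<x_i$, Claim 2.4(b) gives a unique best response $B_i(\mathbf w_{-i})$, which lies in $(\tau,x_i)$. If $\tau\ge x_i$, set $B_i=x_i$. The map $B_i$ is continuous: use the maximum theorem where $\tau<x_i$, and $\tau<B_i<x_i$ as $\tau$ approaches $x_i$. Brouwer's theorem gives a fixed point.

Suppose $U<\eta$ at this point. Then all firms are active, and some firm has $p_j\le1/2$. It satisfies $\partial_+\varphi\le0$ and $R^++p_j\ge1$. So Claim 2.4 gives

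$$U\ge x_j\mu(p_j)(1-p_j)\ge\eta,$$

a contradiction. Hence active firms post more than $\eta$. By concavity, their wages are also optimal without the restriction. Inactive firms have $x_i\le\tau$. So the fixed point is an equilibrium.

**A comparison lemma.** Call $(U,\mathbf p,\theta)$ a *solution* if, with $A$ denoting the support of $\mathbf p$, every $i\in A$ satisfies $U/G(p_i)\in(\ell_i,x_i)$, equation (4), and $N_i\ge1$. Here $\theta_i$ may be any real number. Write

$$R_i=N_i-p_i=\theta_i+\sum_{j\in A\setminus\{i\}}e(p_j).$$

Since $U>0$, both $R_i$ and $\mu(p_i)$ are positive. Given a second solution, marked by hats, call $i$ a *gainer* if $\Delta_i=\hat p_i-p_i>0$. Let $\Delta$ be the sum of $\Delta_i$ over gainers.

**Lemma B.2.** *Suppose two solutions satisfy $\hat U\ge U$, $\hat A\subseteq A$, and $\hat\theta_i\le\theta_i+e(0)|A\setminus\hat A|$ for all $i\in\hat A$. If every gainer satisfies*

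$$\frac{\hat U}U\cdot\frac{\mu(p_i)}{\mu(\hat p_i)}\ge1+\frac{\Delta_i}{R_i},\tag{7}$$

*then the two solutions coincide.*

*Proof.* Recall that $e(0)=d(0)$, and that $d$ is nonincreasing and 2-Lipschitz. So for $i\in\hat A$,

$$\hat N_i-N_i\le\sum_{j\in A\setminus\{i\}}\big(d(\hat p_j)-d(p_j)\big)\le2\Delta.$$

A gainer has $\hat w_i>w_i$, so $X_i(\hat w_i)\le X_i(w_i)$. Dividing its two equations (4) and using (7), we get

$$\frac{R_i+\Delta_i}{N_i}\le1-\frac{\hat p_i}{\hat N_i}\le1-\frac{p_i+\Delta_i}{N_i+2\Delta}.$$

This rearranges to $\Delta_i(N_i+\Delta)\le p_i\Delta$. If there are gainers, summing over them gives $\Delta(1+\Delta)\le\Delta$, which is impossible.

So $\hat{\mathbf p}=\mathbf p$. Then $\hat\theta\le\theta$ and $\hat w_i\ge w_i$, and (4) gives $\hat U\le U$. Hence $\hat U=U$ and $\hat\theta=\theta$. ∎

**At most one regular outcome.** Take two regular outcomes with $\hat U\ge U$. Then $\hat A\subseteq A$ and all multipliers vanish, so it suffices to verify (7). Let $i$ be a gainer. There is another active firm $k\in A$.

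*Case 1: $p_i\le1/2$.* We first show $e(p_i)\le2R_i$.

- If $p_k\ge p_i$, then $e(p_i)\le e(p_k)+p_k\le2e(p_k)\le2R_i$.
- If $p_k<p_i$, then $R_i\ge1-p_i+d(p_k)\ge p_i+d(p_i)=e(p_i)$.

Now Claim 2.1(c) and (d) give

$$\frac{\mu(p_i)}{\mu(\hat p_i)}\ge\Big(\frac{G(p_i)}{G(\hat p_i)}\Big)^2\ge1+\frac{2\Delta_i}{e(p_i)}\ge1+\frac{\Delta_i}{R_i},$$

which implies (7).

*Case 2: $p_i>1/2$.* Let $E=\sum_{j\in A}e(p_j)$, and define $\hat E$ likewise. We first show that $\hat E>E$.

Write $d_i=d(p_i)$ and $\hat d_i=d(\hat p_i)$, so that $N_i=E-d_i$. We have $R_i\ge d(p_k)\ge d_i\ge\hat d_i>0$. If $\hat E\le E$, then $\hat N_i\le N_i+d_i-\hat d_i$, and so

$$1-\frac{\hat p_i}{\hat N_i}<1-\frac{p_i}{N_i+d_i-\hat d_i}\le\frac{R_i+d_i-\hat d_i}{N_i}.$$

Moreover,

$$d_iR_i-\hat d_i(R_i+d_i-\hat d_i)=(d_i-\hat d_i)(R_i-\hat d_i)\ge0.$$

Since $\mu=|G'|d$, and both $|G'|$ and $X_i$ are nonincreasing, (4) yields

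$$\hat U<X_i(w_i)\,|G'(p_i)|\,\frac{d_iR_i}{N_i}=U.$$

This is a contradiction, so $\hat E>E$.

Next consider any firm $j$ with $\delta_j=p_j-\hat p_j>0$. We claim that

$$\frac{\hat U}{G(\hat p_j)}\ge\frac U{G(p_j)}.\tag{8}$$

If $\hat p_j=0$, this follows from $\hat U\ge x_j>w_j$. Otherwise (4) can be written as

$$\frac{X_j(w_j)}{w_j}=1+\frac1{\varepsilon_j},\qquad\varepsilon_j=\frac{d(p_j)}{p_j}\Big(1-\frac{e(p_j)}E\Big)=\frac{d(p_j)R_j}{p_jE},$$

and likewise with hats. We have $R_j\ge e(p_i)\ge p_i>p_j$ and $E-e(\hat p_j)\ge R_j-\delta_j$. Together with $\hat E>E$, these give

$$\hat\varepsilon_j\ge\frac{d(p_j)}E\cdot\frac{R_j-\delta_j}{p_j-\delta_j}\ge\varepsilon_j.$$

As $X_j(w)/w$ is strictly decreasing, $\hat w_j\ge w_j$. This is (8).

By (8) and Claim 2.1(c), $(\hat U/U-1)\,e(p_j)\ge\delta_j$. Summing over these firms gives $(\hat U/U-1)R_i\ge\Delta\ge\Delta_i$. Since $\mu$ is nonincreasing, (7) follows. This proves part 1.

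**The log-concave case.** We have $(\log\mu)'(0)=2G'(0)=-2/e(0)$. So log-concavity gives, for any gainer,

$$\frac{\mu(p_i)}{\mu(\hat p_i)}\ge1+\frac{2\Delta_i}{e(0)}.$$

Thus (7) holds whenever $\hat U\ge U$ and $R_i\ge e(0)/2$. By Claim 2.1(b), the bound on $R_i$ holds at every equilibrium outcome with $|A|\ge2$. If $|A|=1$ and $\hat A\subseteq A$, there are no gainers.

Suppose two equilibrium outcomes had $\hat U>U$. Every firm with $x_j=\hat U$ lies in $A\setminus\hat A$, so $\hat\theta_i\le e(0)|A\setminus\hat A|$. Lemma B.2 then gives a contradiction. Hence $U$, $A$ and $\kappa$ are the same in all equilibria. If $|A|=1$, the outcome is therefore unique.

Assume from now on that $|A|\ge2$. Lemma B.2 also gives the following fact.

$(\dagger)$ Two solutions with this $U$ and this support, both having all $R_i\ge e(0)/2$, coincide if their multiplier vectors are comparable coordinatewise.

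So an outcome whose multipliers all equal 0, or all equal $\kappa$, is the only one.

Finally, let $(U,\mathbf p^*,\theta^*)$ be an equilibrium outcome of neither kind. Then there are distinct $i,j\in A$ with $\theta_i^*>0$ and $\theta_j^*<\kappa$. By Claim 2.1, the inequalities $N_k>1$ and $R_k>e(0)/2$ hold at $\mathbf p^*$ for all $k\in A$. So on a small open neighborhood $\Omega$ of $\mathbf p^*$ in the simplex on $A$, equation (4) defines a continuous function $\theta(\mathbf p)$ such that each $(U,\mathbf p,\theta(\mathbf p))$ is a solution covered by $(\dagger)$.

By $(\dagger)$, the continuous map

$$\Omega\times\mathbb R\to\mathbb R^A,\qquad(\mathbf p,s)\mapsto\theta(\mathbf p)+s\mathbf 1$$

is injective. Both sides have dimension $|A|$. By invariance of domain, the map has a continuous inverse $y\mapsto(\mathbf p(y),s(y))$ on a ball around $\theta^*$.

For small $r>0$, let $y^-$ be $\theta^*$ with coordinate $i$ lowered by $r$, and let $y^+$ be $\theta^*$ with coordinate $j$ raised by $r$. If $s(y^-)\ge0$, then $\theta(\mathbf p(y^-))$ would be below $\theta^*$ and different from it, contradicting $(\dagger)$. So $s(y^-)<0$, and similarly $s(y^+)>0$.

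The segment from $y^-$ to $y^+$ lies in $[0,\kappa]^A$ and contains a point $y$ with $s(y)=0$. By Lemma 3.3, $(U,\mathbf p(y))$ is an equilibrium outcome. Its multiplier vector is at $\ell_1$-distance $r$ from $\theta^*$, so different values of $r$ give different outcomes. ∎

## Appendix C: Missing Proofs from Section 4

### C.1 Proof of Theorem 4.1

Here $\mu(p)=(1-p)^{n-1}$. Since $N_i\ge1$, equation (4) gives, for every active firm,

$$x_i(1-p_i)^n\le U\le x_i(1-p_i)^{n-1}.\tag{9}$$

Following Deng et al. (2021), freeze the market utility in (2) and put $f_i(s)=x_iH(s)-nsU$. If $\mathbf p^*$ maximizes $W$, then

$$W^*-W(\mathbf p)=\sum_i\big(f_i(p_i^*)-f_i(p_i)\big).$$

An inactive firm has $x_i\le U$. Its $f_i$ is nonincreasing, so its term is at most zero.

For an active firm, $f_i$ is maximized at the point $s_i\ge p_i$ where $x_i(1-s_i)^{n-1}=U$. By (9) and Bernoulli's inequality,

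$$1-s_i\ge(1-p_i)^{n/(n-1)}\ge1-\frac{np_i}{n-1},$$

so $s_i-p_i\le p_i/(n-1)$. Also by (9), $f_i'(p_i)\le nx_ip_i(1-p_i)^{n-1}$. Since $f_i'$ is convex and vanishes at $s_i$,

$$f_i(s_i)-f_i(p_i)\le\tfrac12(s_i-p_i)f_i'(p_i)\le\frac n{2(n-1)}\,x_ip_i^2(1-p_i)^{n-1}.$$

Counting only the events of one and of two applicants,

$$H(p)\ge np(1-p)^{n-1}+\binom n2p^2(1-p)^{n-2}\ge\frac{n(n+1)}2\,p^2(1-p)^{n-1}.$$

So firm $i$'s term is at most $x_iH(p_i)/(n^2-1)$. Summing gives $W^*\le W(\mathbf p)\,n^2/(n^2-1)$. ∎

## Appendix D: An Additional Example

We show that without log-concavity the market utility need not be unique. Choose a positive, continuously differentiable function $d$ on $[0,1]$ with $-2\le d'\le0$ and

$$d(0.1)=0.1,\qquad d'(0.1)=-2,\qquad d(0.9)=0.05,\qquad d'(0.9)=0.$$

Put $e(p)=p+d(p)$ and $G(p)=\exp(-\int_0^p1/e)$, rescaled if needed so that $H\le1$. The formulas of Section A.1 show that $G$ and $1/G$ are convex. The function $\mu=|G'|d$ is positive and nonincreasing. So Assumption 1 holds.

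In the normalization $G(0)=1$, let

$$F(p)=\mu(p)\Big(1-\frac p{1+d(1-p)}\Big).$$

Direct differentiation gives

$$(\log F)'(0.9)=-\frac2{0.95}+\frac{0.7}{0.22}>0,\qquad(\log F)'(0.1)=-20-\frac1{0.95}.$$

The first value is about $1.08$. Take three firms with linear profits and

$$x_1=\frac1{F(0.9)},\qquad x_2=\frac1{F(0.1)},\qquad x_3=x_1F(0.9-s),$$

for a small $s>0$. Then $x_3<1$. By Lemma 3.3, $U=1$ with $\mathbf p=(0.9,0.1,0)$ is a regular equilibrium outcome.

Now consider $U=x_3$ with $\mathbf p=(0.9-s,\,0.1+s,\,0)$. Firm 1 satisfies (4) with $\theta_1=0$. For small $s$, the value $x_2F(0.1+s)$ is slightly below $x_3$, so firm 2 satisfies (4) with a small $\theta_2>0$. This is a second equilibrium outcome, with a lower market utility.

## References

Burdett, K., Shi, S., and Wright, R. (2001). Pricing and matching with frictions. *Journal of Political Economy*, 109(5):1060–1085.

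Cumbul, E. and Virág, G. (2018). Multilateral limit pricing in price-setting games. *Games and Economic Behavior*, 111:250–273.

Deng, X., Gafni, Y., Lavi, R., Lin, T., and Ling, H. (2021). From monopoly to competition: Optimal contests prevail. arXiv preprint.

Galenianos, M. and Kircher, P. (2012). On the game-theoretic foundations of competitive search equilibrium. *International Economic Review*, 53(1):1–21.

Galenianos, M., Kircher, P., and Virág, G. (2011). Market power and efficiency in a search model. *International Economic Review*, 52(1):85–103.

Kim, J. and Camera, G. (2014). Uniqueness of equilibrium in directed search models. *Journal of Economic Theory*, 151:248–267.

McAfee, R. P. (1993). Mechanism design by competing sellers. *Econometrica*, 61(6):1281–1312.

Milgrom, P. and Roberts, J. (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. *Econometrica*, 58(6):1255–1277.

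Montgomery, J. D. (1991). Equilibrium wage dispersion and interindustry wage differentials. *Quarterly Journal of Economics*, 106(1):163–179.

Norman, P. (2016). Matching with frictions and entry with Poisson distributed buyers and sellers. Working paper.

Peters, M. (1984). Bertrand equilibrium with capacity constraints and restricted mobility. *Econometrica*, 52(5):1117–1127.

Peters, M. (2000). Limits of exact equilibria for capacity constrained sellers with costly search. *Journal of Economic Theory*, 95(2):139–168.

Wright, R., Kircher, P., Julien, B., and Guerrieri, V. (2021). Directed search and competitive search equilibrium: A guided tour. *Journal of Economic Literature*, 59(1):90–148.
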